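\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{THEOREM}
\newtheorem{lem}{LEMMA}
\newtheorem{rem}{REMARK}
\numberwithin{equation}{section}

\begin{document}
\title{Linear recurrences modulo one and symbolic dynamics:\\
a short proof of the intertwining formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formula of Akiyama, Kamae and Kaneko which codes
linear recurrences modulo one by integer sequences. No residue is evaluated,
and neither multiple roots nor roots on the unit circle need separate
treatment. We also reprove their four theorems on the multiplicative
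Markoff-Lagrange spectrum. For the theorem on intervals, the new proof removes
the numerical hypotheses.
\end{abstract}

\section{Introduction}\label{s1}

Write a real number $x$ as an integer plus $\epsilon(x)\in[-1/2,1/2)$, and put
$\|x\|=|\epsilon(x)|$. The multiplicative Markoff-Lagrange spectrum of
$\alpha>1$ is
\[
\LL(\alpha)=\Big\{\limsup_{n\to\infty}\|\xi\alpha^n\|\ \Big|\ \xi\in\R\Big\}.
\]
Akiyama and Kaneko \cite{AK} investigated it for Pisot numbers through a
formula, going back to Kaneko \cite{K}, which expresses
$\epsilon(\xi\alpha^n)$ as the convolution of a fixed kernel with a bounded
integer sequence. The main theorem of Akiyama, Kamae and Kaneko
\cite[Theorem 1]{AKK} extends this formula and its converse to linear
recurrences whose characteristic polynomial $f$ may have multiple roots. Their
proof evaluates the kernel by residues at the roots and at infinity, reads off
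its growth and its class modulo $\Z$, and then assembles the required
recurrence, coefficient by coefficient, from a double series.

In this paper we prove that theorem without evaluating the kernel. Let $\sigma$
be the shift. The recurrences in question are exactly the real solutions of
$f(\sigma)x=0$ which tend to $0$ at $-\infty$ (Lemma \ref{l1}). For monic $f$
and a code $t$, the equation $f(\sigma)w=t$ can be solved in two ways: by
forward recursion in the integers, and by convolution with the Laurent
coefficients of $1/f$. Both solutions tend to $0$ at $-\infty$, so their
difference is the recurrence we are looking for. The whole proof is in Sections
\ref{s2} and \ref{s3}.

The kernel is familiar in algebraic dynamics. Up to sign, it lifts the
fundamental homoclinic point used by Einsiedler and Schmidt \cite{ES}, or the
one-sided substitute which Lindenstrauss and Schmidt \cite[Section 2]{LS}
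construct by partial fractions for irreducible $f$. Inverting $f(\sigma)$ by
convolution is common to these papers and \cite{AKK}, and subtracting two
solutions is the usual proof of shadowing for linear maps. What we add is that
these two steps and Lemma \ref{l1} prove the entire theorem.

Four theorems on the spectrum are derived in \cite{AKK}. We state them in
Section \ref{s4}, with the same numbers, and prove them in Section \ref{s5}.
Our proofs rely on no result of \cite{AKK} or \cite{AK}. The largest change is
in the theorem on intervals, where an argument with nested squares replaces the
digit expansions and gives a stronger statement.

Two examples show the gain. For every irrational Pisot number $\alpha$,
including the golden mean, $\LL(\alpha)$ contains an interval $[v,1/2]$ with
$v<1/2$. In \cite{AK} an interval was found for quadratic units $\alpha>3$.
Likewise
\[
\Big\{\limsup_{n\to\infty}\|\xi_12^n+\xi_23^n\|\ \Big|\ \xi_1,\xi_2\in\R\Big\}
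\]
contains such an interval, although $\LL(2)$ and $\LL(3)$ have measure zero
\cite{AK}. Neither $X^2-X-1$ nor $(X-2)(X-3)$ satisfies the condition
\eqref{old} required in \cite{AKK}.

\section{Basic notation}\label{s2}

The setting is that of \cite{AKK}. Let $P(X)=a_dX^d+\dots+a_0\in\Z[X]$ be
primitive and squarefree, with $d\ge1$, $a_d\ge1$ and $a_0\ne0$, and let each
irreducible factor of $P$ have a root outside the closed unit disc. Number the
roots so that $|\alpha_i|>1$ for $i\le p$ and $|\alpha_i|\le1$ for $p<i\le d$.
Fix $k\ge0$ and put
\[
f(X)=P(X)^{k+1}=A_DX^D+\dots+A_0 .
\]
Let $\Xi_k$ consist of the tuples $g=(g_1,\dots,g_p)$ of complex polynomials of
degree at most $k$ such that $g_j=\ov{g_i}$ whenever $\alpha_j=\ov{\alpha_i}$.
Each $g\in\Xi_k$ gives a real sequence
\[
x_n(g)=\sum_{i=1}^p g_i(n)\alpha_i^n\qquad(n\in\Z).
\]
The shift acts on sequences by $(\sigma x)_n=x_{n+1}$.

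\begin{lem}\label{l1}
A real sequence $x$ equals $x(g)$ for some $g\in\Xi_k$ if and only if
$f(\sigma)x=0$ and $x_n\to0$ as $n\to-\infty$.
\end{lem}

\begin{proof}
By the textbook solution of linear recurrences, the sequences $n^j\alpha_i^n$
with $0\le j\le k$ and $i\le p$ form a basis of the kernel of
$\prod_{i\le p}(\sigma-\alpha_i)^{k+1}$. The $x(g)$ are therefore the real
elements of this kernel, and they have both properties. Conversely, the complex
sequences tending to $0$ at $-\infty$ form a $\sigma$-invariant space. For
$i>p$ it contains no nonzero multiple of $(\alpha_i^n)$, so $\sigma-\alpha_i$
is injective on it. Hence these factors can be cancelled from $f(\sigma)x=0$.
\end{proof}

\section{The intertwining formula}\label{s3}

Fix $r$ with $1<r<\min_{i\le p}|\alpha_i|$. Near the circle $|z|=r$ we have an
absolutely convergent Laurent expansion
\begin{equation}\label{laurent}
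-\frac1{f(z)}=\sum_{n\in\Z}\rho_nz^{-n},\qquad
\rho_n=\frac{-1}{2\pi i}\int_{|z|=r}\frac{z^{n-1}}{f(z)}\,dz .
\end{equation}
The coefficients are real because $f$ is real. They are the numbers $\rho_n^f$
of \cite{AKK}. With $A_j=0$ for $j\notin[0,D]$, define the matrices
\[
\A_f=(-A_{n-m})_{m,n\in\Z},\qquad \B_f=(\rho_{m-n})_{m,n\in\Z},
\]
so that $\A_fw=-f(\sigma)w$ and $(\B_fw)_m=\sum_n\rho_nw_{m-n}$.

Let $\Omega_0$ be the set of integer sequences $(t_m)_{m\in\Z}$ which vanish
for all sufficiently negative $m$ and are $O(\lambda^m)$ as $m\to\infty$ for
every $\lambda>1$. For $g\in\Xi_k$ put
\[
\epsilon(g)=\big(\epsilon(x_m(g))\big)_{m\in\Z},\qquad
s(g)=\A_f\epsilon(g)=f(\sigma)\big(x(g)-\epsilon(g)\big).
\]
The code $s(g)$ is bounded by $B=\frac12\sum_j|A_j|$. It lies in $\Omega_0$,
since $x(g)-\epsilon(g)$ is an integer sequence tending to $0$ at $-\infty$.

\begin{theorem}\label{t1}
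(1) Both $\A_f\B_f$ and $\B_f\A_f$ are the identity matrix.\\
(2) For every $g\in\Xi_k$ we have $\epsilon(g)=\B_fs(g)$.\\
(3) If $P$ is monic and $t\in\Omega_0$, then
$\B_ft\equiv\epsilon(g)\pmod\Z$ for some $g\in\Xi_k$.
\end{theorem}

\begin{proof}
Let $w$ be a sequence with $|w_n|\le Cr^n$ for some $C$ and all $n\in\Z$. Then
\[
\sum_n|\rho_nw_{m-n}|\le Cr^m\sum_n|\rho_n|r^{-n}<\infty ,
\]
so $\B_fw$ is defined and tends to $0$ at $-\infty$. Multiplying
\eqref{laurent} by $-f(z)$ shows that $-\sum_jA_j\rho_{n+j}$ is $1$ for $n=0$
and $0$ otherwise. Hence
\[
-\sum_{j=0}^DA_j\sum_n\rho_nw_{m+j-n}
=\sum_n\Big(-\sum_{j=0}^DA_j\rho_{n+j}\Big)w_{m-n}=w_m .
\]
As the sum over $j$ is finite, this says that
\begin{equation}\label{inv}
\A_f(\B_fw)=\B_f(\A_fw)=w .
\end{equation}

(1) Apply \eqref{inv} to the unit vectors.

(2) Apply \eqref{inv} to $w=\epsilon(g)$. This is allowed because $w$ is
bounded and $|w_n|\le|x_n(g)|=O(r^n)$ as $n\to-\infty$.

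(3) Let $t_m=0$ for $m<m_0$. Define integers $u_m$ by $u_m=0$ for $m<m_0+D$ and
\[
u_{m+D}=t_m-\sum_{j=0}^{D-1}A_ju_{m+j}\qquad(m\ge m_0).
\]
Since $A_D=1$, we have $f(\sigma)u=t$. By \eqref{inv} with $w=t$, we have
$f(\sigma)\B_ft=-t$. Thus $u+\B_ft$ is annihilated by $f(\sigma)$ and tends to
$0$ at $-\infty$. By Lemma \ref{l1} it equals some $x(g)$, and then
$\B_ft\equiv x(g)\equiv\epsilon(g)\pmod\Z$.
\end{proof}

\begin{rem}\upshape
Statement (3) holds only for monic $P$. Indeed, let $t$ be a unit vector and
$\B_ft\equiv x(g)$. Then $u=x(g)-\B_ft$ is an integer solution of
$f(\sigma)u=t$ which vanishes far to the left, and its first nonzero term $u_m$
satisfies $A_Du_m=1$.
\end{rem}

\section{Applications to the spectrum}\label{s4}

From now on $P$ is monic. We call it \emph{hyperbolic} if it has no root of
modulus $1$. Put
\[
\LL^{(k)}(P)=\Big\{\limsup_{n\to\infty}\|x_n(g)\|\ \Big|\ g\in\Xi_k\Big\},
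\qquad \LL(P)=\LL^{(0)}(P)\subset\LL^{(k)}(P).
\]

\begin{theorem}\label{t2}
If $P$ is hyperbolic, then $\LL^{(k)}(P)$ is closed.
\end{theorem}

\begin{theorem}\label{t3}
If $P$ is hyperbolic, then $0$ is isolated in $\LL^{(k)}(P)$. Otherwise
$\LL^{(k)}(P)$ is dense in $[0,1/2]$.
\end{theorem}

\begin{theorem}\label{t4}
Let $P$ be hyperbolic.\\
(1) The set $\LL(P)$, and hence $\LL^{(k)}(P)$, accumulates at $1/2$.\\
(2) If $P$ has two roots of different moduli, then $[v,1/2]\subset\LL(P)$ for
some $v<1/2$.
\end{theorem}

Parts (2) and (3) of \cite[Theorem 4]{AKK} give, respectively, intervals
accumulating at $1/2$ and an interval $[v,1/2]$. Their hypotheses imply, with
$f=P$, that
\begin{equation}\label{old}
\Big\lceil\frac{\beta-1}2\Big\rceil\sum_n|\rho_n|<\frac12,
\qquad\text{where }\ \beta=\min_i\max(|\alpha_i|,|\alpha_i|^{-1}),
\end{equation}
and also, when $p=d$, that just one root has modulus $\beta$. If all roots had
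the same modulus, this would force $p=d=1$, and $\sum|\rho_n|=1/(\beta-1)$
would violate \eqref{old}. So Theorem \ref{t4} (2) contains both parts.

For the last theorem let $p=d$ and $k=0$. Define $H_j$ by
$\prod_i(1-z/\alpha_i)^{-1}=\sum_{j\ge0}H_jz^j$. Then $\rho_{-j}=-H_j/a_0$ for
$j\ge0$, and $\rho_n=0$ for $n>0$. For a power series $F=\sum_jc_jX^j$ with
bounded coefficients, put
\[
\langle F\rangle=\frac1{|a_0|}\sum_{j\ge0}c_jH_j
=\frac1{|a_0|}\sum_{i=1}^d\Big(\prod_{l\ne i}
\frac{\alpha_i^{-1}}{\alpha_i^{-1}-\alpha_l^{-1}}\Big)F(\alpha_i^{-1}).
\]
The two expressions agree by the partial fraction expansion of the product
defining $H_j$. Finally, for $h\ge0$, set
\begin{align*}
e&=\Big\langle\frac{1-(1-X)G}{2X}\Big\rangle,&
G&=\prod_{m\ge0}(1-X^{2^m}),\\
e_h&=\Big\langle\frac{1-(1-X)G_h}{2X}\Big\rangle,&
G_h&=\frac{\prod_{0\le m<h}(1-X^{2^m})}{1+X^{2^h}} .
\end{align*}
In the notation of \cite{AKK}, these are the values of $|a_0|^{-1}E_d$ and
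$|a_0|^{-1}E_d^{(h)}$ at $(\alpha_1^{-1},\dots,\alpha_d^{-1})$.

\begin{theorem}\label{t5}
Let $p=d$ and $0<H_{j+1}\le H_j/2$ for all $j\ge0$. Then $e$ is the least
accumulation point of $\LL(P)$, and $\LL(P)\cap(0,e)=\{e_0,e_1,\dots\}$.
\end{theorem}

The case $d=1$ is due to Dubickas \cite{D} and to Akiyama and Kaneko
\cite{AK}. Kaneko and Steiner \cite{KS} treat the underlying problem on words
for general orders.

\section{Proofs of the theorems in Section \ref{s4}}\label{s5}

Suppose that $P$ is hyperbolic. Then \eqref{laurent} also holds near $|z|=1$.
So $R(L)=\sum_{|n|\ge L}|\rho_n|$ decays exponentially, and the computation
proving \eqref{inv} applies to every bounded $w$. For a bounded integer
sequence $t$ put
\[
[t]_n=\|(\B_ft)_n\|,\qquad \ell(t)=\limsup_{n\to\infty}\,[t]_n .
\]
We shall repeatedly use the estimate
\begin{equation}\label{loc}
\big|[t]_n-[t']_n\big|\le R(L)\sup_m|t_m-t'_m|
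\quad\text{if $t_m=t'_m$ for $|m-n|<L$.}
\end{equation}
In particular, $\ell(t)$ depends only on the right tail of $t$. By Theorem
\ref{t1}, $\LL^{(k)}(P)$ is therefore the set of all values $\ell(t)$, and each
value is attained by a sequence bounded by $B$.

\begin{proof}[Proof of Theorem \ref{t2}]
We glue blocks as in \cite[Theorem 2.1]{AK}. Let $\ell(t^i)\to v$, where each
$t^i$ is bounded by $B$. Let $y^i$ be a limit point of $\sigma^nt^i$ as
$n\to\infty$, in the product topology. Passing to a subsequence, we may assume
that $y^i$ and $y^{i+1}$ agree on $[-i,i]$. Choose $m_i$ and $n_i>m_i+i$ so
that $\sigma^{m_i}t^i$ and $\sigma^{n_i}t^i$ agree with $y^i$ on $[-i,i]$, and
so that $\max_{m_i\le n<n_i}[t^i]_n$ is within $1/i$ of $\ell(t^i)$. Let $t$
consist of zeros followed by the blocks $t^i_{m_i}\dots t^i_{n_i-1}$ for
$i=1,2,\dots$. The $i-1$ letters on either side of the $i$th block are the same
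in $t$ as in $t^i$. Hence $\ell(t)=v$ by \eqref{loc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $P$ be hyperbolic. As observed in \cite{AKK}, if
$\limsup\|x_n(g)\|<1/(2B)$, then the integers $s_m(g)$ vanish for large $m$.
The limsup is then $\ell(s(g))=0$.

Otherwise we may assume that $k=0$ and that $P$ is irreducible with a root of
modulus $1$. We use traces and multiples as in \cite{AKK}, but find a small
value by counting dimensions. The map $q\mapsto(q(\alpha_i))_{|\alpha_i|=1}$
embeds the integer polynomials of degree less than $d$, a group of rank $d$,
in the real space of vectors having conjugate entries at conjugate roots. This
space has dimension at most $d-p<d$, so the image is not discrete. Put
\[
z_n=\sum_{|\alpha_i|=1}q(\alpha_i)\alpha_i^n,\qquad
\tau=\limsup_{n\to\infty}|z_n| .
\]
We can thus make $\tau$ arbitrarily small with $q\ne0$. Moreover $\tau>0$,
because the Ces\`aro means of $|z_n|^2$ tend to
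$\sum_{|\alpha_i|=1}|q(\alpha_i)|^2$. The trace
$\sum_{i\le d}q(\alpha_i)\alpha_i^n$ is an integer for $n\ge0$. So
$g=(q(\alpha_i))_{i\le p}$ satisfies $x_n(hg)\equiv-hz_n+o(1)\pmod\Z$ for each
positive integer $h$. Hence $h\tau\in\LL(P)$ whenever $h\tau<1/2$, which proves
density.
\end{proof}

For Theorem \ref{t4} we prescribe one term of a recurrence and keep the other
terms away from $1/2$. The method of nested sets used for this is classical for
lacunary sequences. It goes back to Khintchine, Pollington and de Mathan; see
\cite{BFK} for a version in several dimensions.

\begin{lem}\label{l2}
Let $\alpha,\gamma\in\C$ satisfy $0<|\gamma|<|\alpha|$, $|\alpha|>1$ and
$|\gamma|\ne1$, and put $M_n=\max(|\alpha|^n,|\gamma|^n)$. There is
$c\in(0,1/2)$ such that, for every $\theta\in\R^\Z$ and $v\in\R$, some sequence
$y_n=\Re(\xi\alpha^n+\eta\gamma^n)$ with $|\xi|,|\eta|\le1$ satisfies
\[
\theta_0+y_0\equiv v\pmod\Z,\qquad
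\|\theta_n+y_n\|\le\tfrac12-c\min(1,M_n^2)\quad(n\ne0).
\]
\end{lem}

\begin{proof}
Take $\eta=\epsilon(v-\theta_0)-\xi$, which gives the congruence. For $n\ne0$
we have $\theta_n+y_n=\theta'_n+\Re(\xi w_n)$, where $\theta'_n$ does not
depend on $\xi$ and $w_n=\alpha^n-\gamma^n$. Note that
\[
(1-|\gamma/\alpha|)M_n\le|w_n|\le2M_n .
\]
Put $\delta_n=\min(M_n,M_n^{-1})$. The points $\xi\in\C$ with
$\|\theta_n+y_n\|=1/2$ form a family $\Lambda_n$ of parallel lines with spacing
$1/|w_n|\ge\delta_n/2$.

Let $Q\ge3$ be an integer, and say that $n\neq0$ has level $j\ge1$ if
$Q^{-j}<\delta_n\le Q^{1-j}$. Since $\delta_n$ decreases geometrically in both
directions, each level contains $O(\log Q)$ indices. Here and below the implied
constants depend only on $\alpha$ and $\gamma$.

We choose nested closed squares $S_j$ of side $Q^{-j}$, starting with any $S_1$
containing $0$. Cut $S_j$ into $Q^2$ equal squares, and discard those within
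distance $Q^{-j-1}$ of some $\Lambda_n$ with $n$ of level $j$. For each such
$n$ the spacing exceeds $Q^{-j}/2$, so $O(1)$ lines are involved, and each line
removes $O(Q)$ squares. In total $O(Q\log Q)$ squares are discarded. If $Q$ is
fixed large enough, one square survives, and we call it $S_{j+1}$.

The common point $\xi$ of the squares has $|\xi|\le1/2$, so $|\eta|\le1$. Its
distance from each $\Lambda_n$ is at least $Q^{-2}\delta_n$. Therefore
\[
\tfrac12-\|\theta_n+y_n\|=|w_n|\operatorname{dist}(\xi,\Lambda_n)
\ge Q^{-2}(1-|\gamma/\alpha|)\min(1,M_n^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
We take $k=0$, so $f=P$.

(1) Let $q$ be a prime not dividing $2a_0$, and solve $P(\sigma)w=0$ with
$w_0=\dots=w_{d-1}=(q-1)/2$. The terms $w_n$ with $n\ge0$ are integers. They
are purely periodic modulo $q$, because the recurrence is invertible modulo
$q$. Hence $\limsup\|w_n/q\|=1/2-1/(2q)$. Deleting from $w_n/q$ the terms in
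$\alpha_i^n$ with $i>p$, which tend to $0$, shows that this number lies in
$\LL(P)$.

(2) Let $\alpha$ be a root of largest modulus and $\gamma$ a root of smaller
modulus. Let $c$ be given by Lemma \ref{l2}.

\medskip\noindent\emph{Case 1: $|\gamma|>1$.}
The sequences in Lemma \ref{l2} satisfy $|y_n|\le2|\gamma|^n$ for $n\le0$. Fix
an integer $L$ with $2|\gamma|^{-L}\le c/2$, put $c'=c|\gamma|^{-2L}\le c/2$,
and let $v\in[1/2-c',1/2]$. Put $N_j=j^2$ and $x^0=0$. For $j\ge1$ define
$x^j_n=x^{j-1}_n+y_{n-N_j}$, where $y$ comes from Lemma \ref{l2} with
$\theta=\sigma^{N_j}x^{j-1}$. Then
\[
\|x^j_{N_j}\|=v\quad(j\ge1),\qquad
\|x^j_n\|\le\tfrac12-c\quad(j\ge0,\ n>N_j).
\]
For $N_{j-1}<n<N_j$ we have $\|x^j_n\|\le1/2-c'$. This follows from Lemma
\ref{l2} if $n\ge N_j-L$, and from $|x^j_n-x^{j-1}_n|\le c/2$ otherwise. Thus
$\max_{N_{j-1}<n\le N_j}\|x^j_n\|=v$.

Step $j$ changes the coefficients of $\alpha^n$ and $\gamma^n$ by at most
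$|\gamma|^{-N_j}$. So $x^j$ converges termwise to some $x(g)$ with
$g\in\Xi_0$, and
\[
\sup_{n\le N_j}|x_n(g)-x^j_n|\le2\sum_{i>j}|\gamma|^{N_j-N_i}\to0
\qquad(j\to\infty).
\]
Hence $\limsup\|x_n(g)\|=v$.

\medskip\noindent\emph{Case 2: $|\gamma|<1$.}
Among any $d$ consecutive numbers $\rho_n$, one is irrational. Otherwise the
monic relation $\sum_ja_j\rho_{n+j}\in\Z$ would give all later $\rho_n$ a
common denominator. As they tend to $0$, they would vanish for large $n$. Then
$P(z)\sum_n\rho_nz^{-n}=-1$ would hold for $0<|z|\le1$, which is impossible at
$z=\gamma$.

Choose an integer $L\ge1$ so large that $K=4L+2d$ satisfies
$(B+K)R(L)\le c/2$. Then choose $c'\in(0,c/2]$ such that
\begin{equation}\label{sep}
\|h\rho_i\|\ge2c'\quad\text{for $h=1,\dots,K-1$ and all irrational $\rho_i$
with $|i|\le L+d$.}
\end{equation}
Let $v\in[1/2-c',1/2]$, and take $y$ from Lemma \ref{l2} with $\theta=0$. Since
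$P(\sigma)y=0$, the sequence $s=\A_f(\epsilon(y_n))_n$ is integral and bounded
by $B$. In this case $M_n\ge1$ for all $n$, so \eqref{inv} gives
\[
[s]_0=v,\qquad [s]_n\le\tfrac12-c\quad(n\ne0).
\]

We now truncate $s$. For $N\ge L$ consider the sequences $t$ with $t_m=s_m$ for
$|m|\le N$ and $t_m=0$ for $|m|>N+d$, whose other $2d$ letters are chosen
freely in $\{0,\dots,K-1\}$. Comparing $t$ with $s$ and with $0$ in
\eqref{loc}, we get $[t]_n\le1/2-c/2$ for $0<|n|\le N-L$ and for
$|n|\ge N+d+L$.

Fewer than $K$ nonzero indices $n$ remain. For each of them, one of the $d$
free letters at the nearer end enters $(\B_ft)_n$ with an irrational
coefficient $\rho_i$, where $|i|\le L+d$. When the other letters are fixed,
\eqref{sep} shows that at most one of its $K$ values gives $[t]_n>1/2-c'$. So
each remaining index excludes at most a proportion $1/K$ of the choices, and
some $t$ is excluded by none. This $t$ satisfies
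\[
[t]_n\le\tfrac12-c'\le v\quad(n\ne0),\qquad
\big|[t]_0-v\big|\le(B+K)R(N).
\]
Repeating the word $t_{-N-d}\dots t_{N+d}$, separated by longer and longer runs
of zeros, shows by \eqref{loc} that $\max_n[t]_n\in\LL(P)$. These numbers tend
to $v$ as $N\to\infty$, so $v\in\LL(P)$ by Theorem \ref{t2}.
\end{proof}

For Theorem \ref{t5} we order binary words lexicographically, and let a bar
exchange $0$ and $1$. For an infinite binary word $b=b_0b_1\dots$, let
$b^{[n]}$ be whichever of $b_nb_{n+1}\dots$ and its complement begins with $0$.
Call a word $W$ beginning with $0$ \emph{maximal} if $W^{[n]}\le W$ for all
$n$. Put $T_0=0$ and $T_{h+1}=T_h\ov{T_h}$, and let $T=\lim T_h$ be the
Thue-Morse word. The following fact is classical (compare Allouche and Cosnard
\cite{AC}); we include a proof.

\begin{lem}\label{l3}
The maximal words smaller than $T$ are the periodic words $T_h^\infty$,
$h\ge0$.
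\end{lem}

\begin{proof}
We have $T_h^\infty=T_h0\ldots<T_h1\ldots=T$, and $0^\infty$ and $(01)^\infty$
are maximal. The substitution $\varphi:0\mapsto01,\ 1\mapsto10$ preserves the
order and sends $T_h^\infty$ to $T_{h+1}^\infty$. If $W=01\dots$ is maximal,
then so is $\varphi(W)=011\dots$, because
$\varphi(W)^{[2n]}=\varphi(W^{[n]})$ and $\varphi(W)^{[2n+1]}$ begins with
$001$ or $010$. So every $T_h^\infty$ is maximal.

Conversely, let $W<T$ be maximal. If $W$ begins with $00$, then $W=0^\infty$.
Otherwise take the longest $Y=T_h$ such that $W$ begins with $Y\ov Y$. By
maximality, each factor $U$ of $W$ of length $2^h$ satisfies $U\le Y$ or
$U\ge\ov Y$. Moreover $U\le\ov Y$ if $U$ follows $Y$, and $U\ge Y$ if $U$
follows $\ov Y$. Since $W<T=Y\,\ov Y\,\ov Y\,Y\dots$, the third block of $W$
is $Y$ or $\ov Y$. If it were $\ov Y$, the fourth would be $Y$, contrary to the
choice of $h$. So $W$ begins with $Y\ov YY$. Now maximality shows that a block
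following $Y\ov Y$ is at most $Y$, hence equal to $Y$. Symmetrically, a block
following $\ov YY$ equals $\ov Y$. Thus $W=T_{h+1}^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
Put $\mu_j=H_j/|a_0|$, so that $(\B_ft)_n=\pm z_n$ with
$z_n=\sum_{j\ge0}\mu_jt_{n+j}$. For a binary word $W$ with $W_0=0$ let
\[
V(W)=\sum_{j\ge0}\mu_j(W_{j+1}-W_j)=\sum_{j\ge1}(\mu_{j-1}-\mu_j)W_j .
\]
Each weight $\mu_{j-1}-\mu_j$ is at least the sum $\mu_j$ of the later weights.
So the continuous function $V$ is nondecreasing, and $V(W)<V(W')$ if $W<W'$ and
$W'$ does not end in $0^\infty$. The series $\sum_j(-1)^{W_j}X^j$ equals $G$
for $W=T$ and $G_h$ for $W=T_{h+1}^\infty$. Hence $e=V(T)$ and
$e_h=V(T_{h+1}^\infty)$, and consequently
\begin{equation}\label{order}
0<e_h<e<V(01^\infty)=\mu_0\le\tfrac12,\qquad e_h\to e .
\end{equation}

Suppose that $t_n=b_{n+1}-b_n$ for large $n$, where $b$ is a binary word. Then
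$[t]_n=|z_n|=V(b^{[n]})$ for large $n$. So $\ell(t)=V(W)$, where $W$ is the
largest limit point of $(b^{[n]})_n$. Every $W^{[m]}$ is also such a limit
point, so $W$ is maximal. By Lemma \ref{l3}, the values in $(0,e)$ obtained in
this way are among the $e_h$, and $b=T_{h+1}^\infty$ gives $e_h$.

By \eqref{order}, it remains to show that $t=s(g)$ has this form whenever
$v=\limsup\|x_n(g)\|<\mu_0$. Here $|z_n|=\|x_n(g)\|$ by Theorem \ref{t1} (2).
We telescope as in the Enestr\"om-Kakeya theorem. In the identity
\[
3z_n-z_{n+1}=3\mu_0t_n+\sum_{j\ge1}(3\mu_j-\mu_{j-1})t_{n+j}
\]
we have $|3\mu_j-\mu_{j-1}|\le\mu_{j-1}-\mu_j$, and these bounds sum to
$\mu_0$. Hence $2\mu_0\limsup|t_n|\le4v<4\mu_0$, so $|t_n|\le1$ for large $n$.
If two successive nonzero letters $t_n,t_{n+m}$ are equal and $n$ is large,
then $|z_n|\ge\mu_0+\mu_m-\sum_{j>m}\mu_j\ge\mu_0$. This happens only finitely
often. So the nonzero letters eventually alternate between $1$ and $-1$, which
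gives the required form.
\end{proof}

\section{Open problems}\label{s6}

Theorem \ref{t4} leaves two questions.
\begin{enumerate}
\item Suppose that all roots of $P$ have the same modulus. If $P$ divides
$X^N-a$ for some $N\ge1$ and $a\in\Z$, then $x_{n+N}(g)=ax_n(g)$ for
$g\in\Xi_0$, so $\LL(P)\subset\LL(|a|)$ has measure zero. Does $\LL(P)$ contain
an interval in every other case?
\item Case 1 of the proof of Theorem \ref{t4} uses only two roots with
$1<|\gamma|<|\alpha|$, and not hyperbolicity. It therefore answers the first
problem of \cite[Section 6]{AKK} positively whenever such roots exist. Does
$\LL(\alpha)$ contain an interval when $\alpha$ is a Salem number?
\end{enumerate}

\end{document}
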